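\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\supp}{supp}
\allowdisplaybreaks

\begin{document}
\title[Singularities on arbitrary curves]{Singularities on arbitrary curves and closed sets\\ in the Navier-Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The graph of every continuous curve $\gamma:\RR^+\to\RR^3$ is the exact singular set of a velocity field in $L^\infty(\RR^+;L^{3,\infty}(\RR^3))$ which solves the Navier-Stokes system and is smooth in space outside the graph. This removes the H\"older condition from a theorem of Karch and Zheng. More generally, a closed subset of space-time is the singular set of a small scale-critical solution if and only if each of its nonempty relatively open subsets has positive two-dimensional parabolic Hausdorff measure. For a small constant point force moving along $\gamma$, we prove that the flow is locally uniformly asymptotic to the Slezkin-Landau solution precisely when $|\gamma(t)-\gamma(s)|=o(|t-s|^{1/2})$, and that the error is $O(|x-\gamma(t)|^{2\alpha-2})$ precisely when $\gamma$ is $\alpha$-H\"older, $\frac12<\alpha<1$.
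\end{abstract}

\maketitle

\section{Introduction}

We consider the velocity $u=u(x,t)\in\RR^3$ and the pressure $p=p(x,t)$ of a viscous incompressible fluid, governed by the Navier-Stokes system
\begin{equation}\label{NS}
\partial_tu-\Delta u+\Div(u\otimes u)+\nabla p=0,\qquad \Div u=0,
\end{equation}
in $\Omega=\RR^3\times\RR^+$ with a closed set removed. The basic example of such a set is the graph
\[
\Gamma=\{(\gamma(t),t):\ t>0\}
\]
of a curve $\gamma$. Karch and Zheng \cite{KZ} constructed solutions in $L^\infty(\RR^+;L^{3,\infty})$ which are singular on $\Gamma$, provided that $\gamma$ is H\"older continuous with an exponent $\alpha>\frac12$. For smoothness outside $\Gamma$ they required $\alpha>\frac34$. One consequence of our results is that continuity of $\gamma$ is enough.

\begin{theorem}\label{T1}
Let $\gamma:\RR^+\to\RR^3$ be continuous. There exist
\[
u\in L^\infty\big(\RR^+;L^{3,\infty}(\RR^3)\big),\qquad p\in L^1_{\rm loc}\big(\RR^+;L^{\frac32,\infty}(\RR^3)\big)
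\]
which solve \eqref{NS} in $\Omega\setminus\Gamma$ in the sense of distributions, such that $u$ and all its derivatives in $x$ are continuous on $\Omega\setminus\Gamma$, and $u$ is unbounded in every neighborhood of every point of $\Gamma$.
\end{theorem}

As in \cite{KZ}, the solution is driven by a small force concentrated on $\Gamma$. The theorem therefore says nothing about blow-up for the unforced Cauchy problem.

The model for such flows is the family of stationary Slezkin-Landau solutions
\begin{equation}\label{SL}
\begin{gathered}
V_1^c=2\frac{c|x|^2-2x_1|x|+cx_1^2}{|x|(c|x|-x_1)^2},\qquad
V_j^c=2\frac{x_j(cx_1-|x|)}{|x|(c|x|-x_1)^2}\quad(j=2,3),\\
Q^c=4\frac{cx_1-|x|}{|x|(c|x|-x_1)^2},\qquad |c|>1.
\end{gathered}
\end{equation}
They describe the jet produced by a point force $\kappa(c)\delta_0e_1$. Cannone and Karch \cite{CK} solved the Cauchy problem for a class of small forces which includes moving Dirac masses, and the stability of such flows is studied in \cite{CKPW,BP}. Karch and Zheng showed that the flow driven by $\kappa(c)\delta_{\gamma(t)}e_1$ is singular on $\Gamma$ by comparing it with $V^c(x-\gamma(t))$.

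Thus, for a rough curve, the difficulty is to show that the velocity is singular. We determine in Theorem \ref{T3} exactly when the comparison with $V^c$ is valid, and it fails at the exponent $\frac12$. Moreover, a rapidly moving source is averaged out by diffusion. This effect is known for the heat equation: Takahashi and Yanagida \cite{TY} obtained the stationary profile for $\alpha>\frac12$, while Kan and Takahashi \cite{KT} and Fujii, Okada and Yanagida \cite{FOY} found different and weaker singularities on rougher curves. For fluids, removability criteria on H\"older curves are due to Kozono, Ushikoshi and Wakabayashi \cite{KUW,W}. The thesis \cite{W} also contains existence results for time-dependent singularities.

We let the size and direction of the force vary along the curve, and we select them by a category argument. This requires no model profile and applies to sets other than curves. It leads to Theorem \ref{T2}, which describes all singular sets of small scale-critical solutions.

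\subsection*{Notation}
We write $\RR^+=(0,\infty)$ and $z=(x,t)$. The open balls of the metric $d(z,z')=\max\{|x-x'|,|t-t'|^{1/2}\}$ on $\RR^4$ are called cylinders and denoted by $D_r(z)$ or $D_r$. Their volume is $Cr^5$. The two-dimensional Hausdorff measure for $d$ is $\cP^2$. Functions and measures on $\Omega$ are extended by zero. The set $\Sing(u)$ consists of the points of $\Omega$ which have no neighborhood on which $u$ is essentially bounded. The weak Lebesgue spaces are $L^{q,\infty}$, and $v\in L^r(J;L^{q,\infty})$ means that $\|v(\cdot,t)\|_{L^{q,\infty}}$ belongs to $L^r(J)$. The Leray projector is $\PP$ and the Riesz transforms are $R_j$. The letter $C$ stands for various constants.

\section{Main results}

We begin with a class of solutions in which the terms of \eqref{NS} obey the bounds dictated by scaling. For a test function $\varphi$, put
\[
\|\varphi\|_{N,r}=\max_{|k|+2l\le N}r^{|k|+2l}\|\partial_x^k\partial_t^l\varphi\|_{L^\infty}.
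\]

\begin{definition}\label{def}
Let $S\subset\Omega$ be relatively closed. A vector field $u$ and a distribution $p$ on $\Omega$ form a \emph{critical solution outside $S$} if $\Div u=0$ in $\Omega$, system \eqref{NS} holds in $\mathcal D'(\Omega\setminus S)$, and for some $N$ and $C$:
\begin{enumerate}[\rm (a)]
\item $[u]:=\sup_{z,r}r^{-1}\|u\|_{L^{5/2}(D_r(z))}<\infty$;
\item $|\langle\nabla p,\varphi\rangle|\le Cr^2\|\varphi\|_{N,r}$ for every cylinder $D_r$ and all $\varphi\in C_{\rm c}^\infty(D_r\cap\Omega)$;
\item $u\in L^\infty_{\rm loc}(\RR^+;H^{-N}_{\rm loc}(\RR^3))$.
\end{enumerate}
\end{definition}

Conditions (a)--(c) hold in the class used in \cite{KZ}, namely for $u\in L^\infty(\RR^+;L^{3,\infty})$ and $p\in L^\infty(\RR^+;L^{3/2,\infty})$.

\begin{theorem}\label{T2}
There is $\varepsilon_0>0$ such that, for every $\varepsilon\in(0,\varepsilon_0]$ and every relatively closed set $S\subset\Omega$, the following are equivalent.
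\begin{enumerate}[\rm (i)]
\item There is a critical solution outside $S$ with $[u]\le\varepsilon$ and $\Sing(u)=S$.
\item $\cP^2(S\cap O)>0$ for every open set $O\subset\Omega$ which meets $S$.
\end{enumerate}
For every solution as in {\rm (i)}, all derivatives of $u$ in $x$ are locally bounded in $\Omega\setminus S$.
\end{theorem}

\begin{remark}
A set of $d$-diameter $r$ projects into a time interval of length at most $r^2$. Hence (ii) holds for the graph of any continuous curve, and for the closure of any union of such graphs. It also holds for a sphere in a single time slice, and it fails for a circle in a single time slice. For comparison, the singular set of an unforced suitable weak solution has zero one-dimensional parabolic measure \cite{CKN}.
\end{remark}

The solutions in Theorems \ref{T1} and \ref{T2} come from the problem
\begin{equation}\label{FNS}
\partial_tu-\Delta u+\Div(u\otimes u)+\nabla p=\mu,\qquad\Div u=0,\qquad u=0\ \text{ for }t<0,
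\end{equation}
where $\mu$ is a small vector measure. By \emph{the} solution of \eqref{FNS} we mean the limit of the Picard iterates, see Proposition \ref{Pex}. Let $\sigma_\gamma$ be the measure defined by $\int\varphi\dd\sigma_\gamma=\int_0^\infty\varphi(\gamma(t),t)\dd t$. The choice $\mu=\kappa e_1\sigma_\gamma$ gives the solution studied in \cite{KZ}, for which we obtain sharp results.

\begin{theorem}\label{T3}
There is $\kappa_0>0$ with the following property. Let $\gamma:[0,\infty)\to\RR^3$ be continuous, let $\kappa=\kappa(c)$ satisfy $|\kappa|\le\kappa_0$, and let $(u,p)$ be the solution of \eqref{FNS} with $\mu=\kappa e_1\sigma_\gamma$. Put
\[
\rho(x,t)=|x-\gamma(t)|,\qquad w(x,t)=u(x,t)-V^c(x-\gamma(t)).
\]
\begin{enumerate}[\rm (i)]
\item We have $u\in L^\infty(\RR^+;L^{3,\infty})$ and $p\in L^\infty(\RR^+;L^{3/2,\infty})$. The functions $u,\partial_tu,p$ and all their derivatives in $x$ are continuous on $\Omega\setminus\Gamma$, where \eqref{NS} holds pointwise. For every $t>0$, the function $p(\cdot,t)$ is not in $L^{3/2}$ on any neighborhood of $\gamma(t)$.
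\item We have $w=o(\rho^{-1})$ as $\rho\to0$, locally uniformly in $t\in\RR^+$, if and only if $|\gamma(t)-\gamma(s)|=o(|t-s|^{1/2})$ as $t-s\to0$, locally uniformly in $\RR^+$.
\item Let $\frac12<\alpha<1$ and $|\kappa|\le(1-\alpha)\kappa_0$. Then $w=O(\rho^{2\alpha-2})$ as $\rho\to0$, locally uniformly in $t\in\RR^+$, if and only if $\gamma$ is locally $\alpha$-H\"older on $\RR^+$. In that case, for every $t>0$,
\[
w(\cdot,t)\in L^{3,\infty}\cap L^{\frac3{2-2\alpha},\infty},\qquad
p(\cdot,t)-Q^c(\cdot-\gamma(t))\in L^{\frac32,\infty}\cap L^{\frac3{3-2\alpha},\infty}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
By interpolation, (iii) contains the conclusions of \cite[Theorem 2.1]{KZ} that the two differences lie in $L^q$ for $3<q<\frac3{2-2\alpha}$ and $\frac32<q<\frac3{3-2\alpha}$, respectively. For a Lipschitz curve one takes $\alpha$ close to $1$, so the admissible size of $\kappa$ depends on $q$, as it does in the proof in \cite{KZ}. Existence in (i) is already contained in \cite{CK,KZ}. We do not remove the smallness of $\kappa$.
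\end{remark}

In \cite{KZ}, smoothness outside $\Gamma$ is stated jointly in $(x,t)$. Serrin's criterion \cite{Se}, which is used there, controls derivatives in $x$ only. The first part of the next proposition shows that the statement about that solution has to be read as smoothness in $x$. The second part shows that \cite[Theorem 1.1]{KZ}, which does not restrict the strength of the singularity, holds with joint smoothness for every continuous curve.

\begin{proposition}\label{Ptime}
\begin{enumerate}[\rm (i)]
\item In Theorem \ref{T3}, suppose that $\gamma\notin C^\infty(\RR^+)$. Then $p\notin C^\infty(\Omega\setminus\Gamma)$ for almost every $\kappa\in(-\kappa_0,\kappa_0)$.
\item For every continuous $\gamma:\RR^+\to\RR^3$, system \eqref{NS} has a solution $u,p\in C^\infty(\Omega\setminus\Gamma)$ such that $u(\cdot,t)$ is unbounded near $\gamma(t)$ for every $t>0$.
\end{enumerate}
\end{proposition}

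The solution in (ii) is a potential flow, and no bound near $\Gamma$ is claimed for it.

Section \ref{S3} contains the estimates. In Section \ref{S4} we produce singularities for the linear Stokes system. The theorems above are proved in Section \ref{S5}.

\section{Estimates of parabolic potentials}\label{S3}

\subsection{Preliminary properties}
Let $G$ be the heat kernel and let $K$ be the Oseen kernel, that is, the kernel of $e^{t\Delta}\PP$. Both are set to zero for $t\le0$. We use the classical facts (see \cite{LR})
\begin{equation}\label{oseen}
|\nabla_x^kK(z)|\le C_k\,d(z,0)^{-3-k},\qquad \operatorname{tr}K=2G.
\end{equation}
For a vector measure $\mu$ and a matrix field $F$, define the space-time convolutions
\[
\cK\mu=K*\mu,\qquad B(F)_i=-\sum_{j,k}\partial_kK_{ij}*F_{jk}.
\]
Then $|\cK\mu|\le CU_{|\mu|}$ and $|B(F)|\le C\,I(|F|)$, where
\[
U_\sigma(z)=\int\frac{\mathrm d\sigma(z')}{d(z,z')^3},\qquad I(g)(z)=\int\frac{g(z')}{d(z,z')^4}\dd z'.
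\]
The scale-invariant size of a force is
\[
\|\mu\|_*=\sup_{z,r}r^{-2}|\mu|(D_r(z)).
\]
Note that $\|\sigma_\gamma\|_*\le2$ for every curve.

Suppose that $\mu$ and $F$ are carried by $\Omega$ and have finite mass on each strip $\Omega_T=\RR^3\times(0,T)$. Then $v=\cK\mu+B(F)$ is locally integrable. By Fubini's theorem, for almost every $t$ and all $\varphi\in C_{\rm c}^\infty(\RR^3)^3$,
\[
\int v(t)\cdot\varphi\dd x=\int_{\{s<t\}}e^{(t-s)\Delta}\PP\varphi\cdot\mathrm d\mu+\int_{\{s<t\}}F:\nabla e^{(t-s)\Delta}\PP\varphi\dd x\dd s .
\]
Since $H^3\subset W^{1,\infty}$, we get $v\in L^\infty((0,T);H^{-3})$ for all $T$. The same formula gives, in distributions,
\begin{equation}\label{stokes}
\partial_tv-\Delta v+\nabla q=\mu-\Div F,\quad \Div v=0,\quad q=\Delta^{-1}\Div(\mu-\Div F).
\end{equation}
Here $\langle q,\psi\rangle=-\int\nabla\Delta^{-1}\psi\cdot\mathrm d\mu-\int F:\nabla^2\Delta^{-1}\psi\dd z$.

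Next, let $g\ge0$ satisfy $\int_{D_r}g\le Ar^3$ for all cylinders. By H\"older's inequality, this holds for $g=|u|^2$ with $A=C[u]^2$. Summing over dyadic shells, we see that the region $d(z,z')\ge r$ contributes at most $CA/r$ to $I(g)(z)$. Its complement contributes at most $Cr\mathcal Mg(z)$, where $\mathcal M$ is the maximal operator over cylinders. Optimizing in $r$ gives Hedberg's inequality \cite{He}
\begin{equation}\label{hedberg}
I(g)\le C(A\,\mathcal Mg)^{1/2}.
\end{equation}
Similarly, if $r_i=2^{-i}R$ and $D^i=D_{r_i}(z_0)$, then for $j\ge1$ we have
\begin{equation}\label{shell}
I(g)\le I(g1_{D^{j-1}})+C\sum_{i=0}^{j-2}r_i^{-4}\int_{D^i}g+\frac{CA}R\qquad\text{on }D^j.
\end{equation}

Finally, we recall the estimate of Meyer \cite{Me} and Yamazaki \cite{Y}:
\begin{equation}\label{meyer}
\|B(u\otimes v)\|_{L^\infty(\RR^+;L^{3,\infty})}\le C\|u\|_{L^\infty(\RR^+;L^{3,\infty})}\|v\|_{L^\infty(\RR^+;L^{3,\infty})}.
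\end{equation}

\subsection{Auxiliary estimates}
We shall solve \eqref{FNS} under a pointwise majorant. This method is due to Kalton and Verbitsky \cite{KV}. It was applied to \eqref{NS}, together with parabolic Morrey norms such as $[\,\cdot\,]$, by Lemari\'e-Rieusset \cite{LR}. The next lemma shows that $U_{|\mu|}$ can serve as the majorant.

\begin{lemma}\label{Lpot}
Let $\sigma\ge0$, $A=\|\sigma\|_*<\infty$ and $U=U_\sigma$. Then
\begin{equation}\label{pot}
U(z)\le\frac{3A}{d(z,\supp\sigma)},\qquad [U]\le CA,\qquad I(U^2)\le CA\,U .
\end{equation}
If $\sigma$ is finite, then $U\in L^2(\RR^4)$.
\end{lemma}

\begin{proof}
Put $a(z,r)=r^{-3}\sigma(D_r(z))\le A/r$ and $T(z,R)=\int_R^\infty a(z,r)\frac{\mathrm dr}r\le A/R$. Since $U(z)=3\int_0^\infty a(z,r)\frac{\mathrm dr}r$, the first inequality follows.

If $z'\in D_R(z)$ and $r\ge R$, then $a(z',r)\le8a(z,2r)$. If $r\le R$ and $1\le q<3$, Fubini's theorem gives
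\[
\int_{D_R(z)}a(z',r)^q\dd z'\le (A/r)^{q-1}\,Cr^2\sigma(D_{2R}(z)).
\]
Hence, by Minkowski's inequality,
\begin{equation}\label{Uq}
\int_{D_R(z)}U^q\le CR^5T(z,R)^q+CA^{q-1}R^{3-q}\sigma(D_{2R}(z)).
\end{equation}
The choice $q=\frac52$ gives $[U]\le CA$. The choice $q=2$ gives
\[
I(U^2)(z)=4\int_0^\infty R^{-5}\int_{D_R(z)}U^2\dd z'\dd R\le C\int_0^\infty T(z,R)^2\dd R+CA\,U(z).
\]
Expanding the square and integrating first in $R$, we find
\[
\int_0^\infty T(z,R)^2\dd R=2\int_0^\infty r\,T(z,r)\,a(z,r)\frac{\mathrm dr}r\le A\,U(z).
\]
This proves \eqref{pot}. If $\sigma$ has finite mass $m$, then $\|a(\cdot,r)\|_{L^2}^2\le Cm\min\{Ar,m/r\}$, and Minkowski's inequality gives $U\in L^2$.
\end{proof}

\begin{lemma}\label{Lweak}
For every continuous curve, $\sup_t\|U_{\sigma_\gamma}(\cdot,t)\|_{L^{3,\infty}}\le C$ with an absolute constant.
\end{lemma}

\begin{proof}
Split $\int_0^\infty\max\{|x-\gamma(s)|,|t-s|^{1/2}\}^{-3}\dd s$ at $|t-s|=h$. The far part is at most $4h^{-1/2}$. The near part has norm at most $C\int_0^h\tau^{-3/4}\dd\tau\le Ch^{1/4}$ in $L^2(\RR^3)$. By Chebyshev's inequality, $|\{U_{\sigma_\gamma}(\cdot,t)>8h^{-1/2}\}|\le Ch^{3/2}$ for every $h>0$.
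\end{proof}

\begin{lemma}\label{Lseq}
Let $0<\theta<1$ and $0\le\lambda\le(1-\theta)/3$. Suppose that nonnegative numbers satisfy $m_j\le\lambda\sum_{i<j}2^{i-j}m_i+\eta_j$ for all $j\ge0$. Then
\[
m_j\le2N_j,\qquad\text{where}\quad N_j=\max_{i\le j}2^{-\theta(j-i)}\eta_i .
\]
\end{lemma}

\begin{proof}
This follows by induction, because $N_i\le2^{\theta(j-i)}N_j$ for $i<j$ and
$\lambda\sum_{k\ge1}2^{-(1-\theta)k}\le\lambda/((1-\theta)\log2)\le\frac12$.
\end{proof}

\subsection{Slezkin-Landau solution}
Write $V=V^c$, $Q=Q^c$, and $V_\gamma(x,t)=V(x-\gamma(t))$ for $t>0$. By \cite[Proposition 2.1]{CK},
\begin{equation}\label{landau}
-\Delta V+\Div(V\otimes V)+\nabla Q=\kappa\delta_0e_1,\qquad\Div V=0\qquad\text{in }\mathcal D'(\RR^3),
\end{equation}
where
\[
\kappa=\kappa(c)=\frac{8\pi c}{3(c^2-1)}\Big(2+6c^2-3c(c^2-1)\log\frac{c+1}{c-1}\Big)
\]
is decreasing on $(-\infty,-1)$ and on $(1,\infty)$. Since $\kappa(c)\sim16\pi/c$ as $|c|\to\infty$, formula \eqref{SL} gives $|V(x)|\le C|\kappa|/|x|$ for small $|\kappa|$. Moreover,
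\begin{equation}\label{Qform}
Q=\sum_{i,j}R_iR_j(V_iV_j)+\kappa\Pi,\qquad \Pi(x)=\frac{x_1}{4\pi|x|^3},
\end{equation}
because the difference of the two sides is harmonic and belongs to $L^{3/2,\infty}$.

\begin{lemma}\label{LPhi}
The function $\Phi(\cdot,\tau)=-\Delta e^{\tau\Delta}V$ satisfies $|\nabla^k\Phi(x,\tau)|\le C(|x|+\sqrt\tau)^{-3-k}$ for $k=0,1$. On $\Omega\setminus\Gamma$, the field
$y=\cK(\kappa e_1\sigma_\gamma)+B(V_\gamma\otimes V_\gamma)-V_\gamma$
is given by
\begin{equation}\label{y}
y(x,t)=\int_0^t\Phi(x-\gamma(t-\tau),\tau)\dd\tau-\int_0^\infty\Phi(x-\gamma(t),\tau)\dd\tau .
\end{equation}
\end{lemma}

\begin{proof}
By homogeneity it suffices to prove the bounds for $\tau=1$ and large $|x|$. Split $V$ by a cutoff adapted to the ball of radius $|x|/2$ about $x$. Let the derivatives fall on the near part of $V$, and use the decay of the Gaussian for the far part.

Applying $e^{\tau\Delta}\PP$ to \eqref{landau} gives $\Phi(\cdot,\tau)=\kappa K(\cdot,\tau)e_1-e^{\tau\Delta}\PP\Div(V\otimes V)$. We translate this by $\gamma(t-\tau)$ and integrate over $\tau\in(0,t)$ to get the first integral in \eqref{y}. The second equals $V_\gamma$, since $\Phi=-\partial_\tau e^{\tau\Delta}V$.
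\end{proof}

The next lemma allows us to recover the position of the singularity from finitely many averages of the velocity.

\begin{lemma}\label{Ltrans}
There are finitely many smooth divergence-free fields $\varphi^k$, compactly supported in the unit ball, and a number $c_0>0$, all depending on $c$, such that
\[
\max_k\Big|\int\big(V(x-a)-V(x)\big)\cdot\varphi^k(x)\dd x\Big|\ge c_0\min\{|a|,1\}\qquad\text{for all }a\in\RR^3.
\]
\end{lemma}

\begin{proof}
The field $\curl V$ is homogeneous of degree $-2$ and does not vanish identically on $\RR^3\setminus\{0\}$. Indeed, otherwise $V$ would be harmonic there, hence of the form $v/|x|$ with $v\in\RR^3$, and $\Div V=0$ would force $v=0$.

For $\varphi=\curl\psi$, with $\psi$ a test field in the unit ball, put $g_\varphi(a)=\int V(x-a)\cdot\varphi\dd x$. This is a smooth function with $g_\varphi(\infty)=0$. For each unit vector $e$, some $\varphi$ has $\partial_eg_\varphi(0)\ne0$. Otherwise $\partial_e\curl V=0$ in the punctured unit ball, hence in $\RR^3\setminus\{0\}$, and decay at infinity gives $\curl V=0$. Compactness of the sphere and Taylor's formula now yield the claim for $|a|\le\delta$, with some $\delta>0$.

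For each $a$ in the compact set $\{|a|\ge\delta\}\cup\{\infty\}$, some $\varphi$ has $g_\varphi(a)\ne g_\varphi(0)$. This is because $\curl V$ is unbounded near the origin, whereas $\curl V(\cdot-a)$, read as $0$ for $a=\infty$, is bounded there. A second finite covering completes the proof.
\end{proof}

\section{Singular solutions to the Stokes system}\label{S4}

By \eqref{stokes}, the field $\cK\mu$ solves the Stokes system with the force $\mu$. We show that, for a generic $\mu$, it is singular on the whole prescribed set. The entries of $K$ change sign, so we get lower bounds from its trace.

\begin{theorem}\label{Tlin}
Let $\delta>0$.
\begin{enumerate}[\rm (i)]
\item If $S$ satisfies condition {\rm (ii)} of Theorem \ref{T2}, then there is a finite vector measure $\mu$ carried by $S$ with $\|\mu\|_*\le\delta$ and $\Sing(\cK\mu)=S$.
\item If $S=\Gamma$ is the graph of a continuous curve, then one can also arrange that $\mu=b(t)\sigma_\gamma$ with $b\in L^1(\RR^+)^3$ and that $\|\cK\mu\|_{L^\infty(\RR^+;L^{3,\infty})}\le\delta$.
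\end{enumerate}
\end{theorem}

\begin{proof}
\textit{Step 1. Reduction to an inequality.}
In case (i), let $X$ be the space of vector measures carried by $S$ for which $\|\mu\|_X=|\mu|(\Omega)+\|\mu\|_*$ is finite. In case (ii), let $X$ be the space of measures $\mu=b(t)\sigma_\gamma$ for which
\[
\|\mu\|_X=|\mu|(\Omega)+\|\mu\|_*+\|\cK\mu\|_{L^\infty(\RR^+;L^{3,\infty})}<\infty.
\]
If $\mu_n\to\mu$ in total variation, then $\cK\mu_n\to\cK\mu$ in $L^1_{\rm loc}$. Hence both norms are lower semicontinuous for this convergence, and $X$ is a Banach space.

Let $D\subset\Omega$ be a cylinder with rational center and radius which meets $S$, and let $n\in\mathbb N$. The set
\[
X_{D,n}=\{\mu\in X:\ |\cK\mu|\le n\text{ a.e. in }D\}
\]
is closed, convex and symmetric. We claim that it has empty interior. Baire's theorem then gives $\mu$ with $\|\mu\|_X\le\delta$ outside all these sets, so that $S\subset\Sing(\cK\mu)$. The opposite inclusion follows from \eqref{pot}.

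If the claim fails, there is $M$ such that
\begin{equation}\label{false}
\|\cK\mu\|_{L^\infty(D)}\le M\|\mu\|_X\qquad\text{for all }\mu\in X.
\end{equation}

\textit{Step 2. A concentrated measure.}
Fix $z_0=(x_0,t_0)\in S\cap D$, and take $R\le1$ with $D_{4R}(z_0)\subset D$. There is a nonzero measure $\nu\ge0$ carried by $S\cap D_R(z_0)$ such that $e_j\nu\in X$ for $j=1,2,3$. In case (i) this is Frostman's lemma: a compact metric space of positive two-dimensional Hausdorff measure carries a nonzero finite measure giving mass at most $Cr^2$ to balls of radius $r$ \cite[Theorem 8.17]{Ma}. We apply it to a compact subset of the $\sigma$-compact set $S\cap D_R(z_0)$. In case (ii) we restrict $\sigma_\gamma$ to $D_R(z_0)$ and use Lemma \ref{Lweak}. The restriction is nonzero because $\gamma$ is continuous.

Put $H=\|G*\nu\|_{L^\infty(D)}>0$. By \eqref{oseen} we have $2G*\nu=\sum_je_j\cdot\cK(e_j\nu)$, so \eqref{false} implies
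\begin{equation}\label{H}
H\le\tfrac32M\max_j\|e_j\nu\|_X<\infty.
\end{equation}

\textit{Step 3. The contradiction.}
Suppose that $r\le R$ and that $D_r(x,t)$ meets $D_R(z_0)$. Then $D_r(x,t+3r^2)\subset D$, and on this cylinder $G*\nu\ge C^{-1}r^{-3}\nu(D_r(x,t))$. Thus $\nu(D_r)\le CHr^3$ for all cylinders with $r\le R$. It follows that
\[
\nu(\Omega)\le CHR^3,\qquad\|\nu\|_*\le CHR .
\]
Outside $D_{2R}(z_0)$ we have $G*\nu\le C\nu(\Omega)\,d(\cdot,z_0)^{-3}$. Therefore
\[
G*\nu\le CH\min\{1,R^3|x-x_0|^{-3}\}\qquad\text{a.e. in }\RR^4.
\]
Since $\cK(e_j\nu)=\PP(e_j\,G*\nu)$ and $\PP$ is bounded on $L^3$, we get $\|\cK(e_j\nu)\|_{L^\infty(\RR^+;L^3)}\le CHR$.

In both cases, then, $\|e_j\nu\|_X\le CHR$ with an absolute constant. Now \eqref{H} gives $1\le CMR$, which is false for small $R$.
\end{proof}

Potential flows solve the Stokes and Navier-Stokes systems at the same time, as in Serrin's example \cite{Se}. We combine them with the pole-shifting argument from the proof of Runge's theorem.

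\begin{proof}[Proof of Proposition \ref{Ptime}\,{\rm(ii)}]
Choose smooth curves $\gamma_n$ with $|\gamma_n-\gamma|\le2^{-n}$ on $\RR^+$. We construct functions
\[
h_n(x,t)=\Big(\partial_{x_1}+\sum_{|k|\ge2}c_{n,k}(t)\partial_x^k\Big)\frac1{|x-\gamma_n(t)|},
\]
where the $c_{n,k}$ are smooth and the sum is locally finite in $t$. We require that all space-time derivatives of $h_{n+1}-h_n$ of order at most $n$ be bounded by $2^{-n}$ on the set $A_n=\{|x-\gamma(t)|\ge2^{3-n}\}$.

Take $c_{0,k}=0$. Given $h_n$, write $x-\gamma_n=\xi+a$, with $\xi=x-\gamma_{n+1}$ and $a=\gamma_{n+1}-\gamma_n$. On $A_n$ we have $|\xi|\ge2^{2-n}\ge2|a|$. In this range the Taylor polynomials of $|\xi+a|^{-1}$ in $a$, which are the partial sums of the Legendre expansion, converge uniformly with all derivatives in $(\xi,a)$. Let $(\chi_l)_{l\ge1}$ be a locally finite smooth partition of unity on $\RR^+$ with compact supports. In $\chi_lh_n$, replace $|\xi+a|^{-1}$ by a Taylor polynomial of such high degree that the error and its derivatives of order at most $n$ are bounded by $2^{-n-l}$ on $A_n$. The sum over $l$ is the required $h_{n+1}$.

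The limit $h=\lim h_n$ is smooth on $\Omega\setminus\Gamma$ and harmonic in $x$. Hence $u=\nabla h$ and $p=-\partial_th-\frac12|\nabla h|^2$ solve \eqref{NS} there. By Green's formula, for $n\ge1$,
\[
\int_{|x-\gamma(t)|=1}(x_1\partial_{\mathbf n}h_n-h_n\partial_{\mathbf n}x_1)\dd S=\langle\Delta h_n(\cdot,t),x_1\rangle=4\pi .
\]
The integral has the same value for $h$. If $u(\cdot,t)$ were bounded near $\gamma(t)$, then $h(\cdot,t)$ would extend harmonically across this point and the integral would vanish.
\end{proof}

\section{Singular solutions to the Navier-Stokes system}\label{S5}

We first solve \eqref{FNS}. Complex measures are allowed, since we need them for Proposition \ref{Ptime}\,(i).

\begin{proposition}\label{Pex}
There is $\varepsilon_1>0$ with the following property. Let $\mu$ be a vector measure carried by a relatively closed set $S\subset\Omega$, finite on each $\Omega_T$, with $\|\mu\|_*\le\varepsilon_1$. Put $U=U_{|\mu|}$. Then the iterates $u_0=0$, $u_{n+1}=\cK\mu+B(u_n\otimes u_n)$ converge on $\{U<\infty\}$ to a solution of
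\begin{equation}\label{mild}
u=\cK\mu+B(u\otimes u),\qquad\text{with}\quad |u-u_n|\le C2^{-n}U\quad(n\ge0).
\end{equation}
We have $u\in L^2(\Omega_T)$ for all $T$. With $p=\Delta^{-1}\Div(\mu-\Div(u\otimes u))$, the pair $(u,p)$ solves \eqref{FNS} and is a critical solution outside $S$. Moreover, $[u]\le C\|\mu\|_*$ and
\begin{equation}\label{sing}
\Sing(\cK\mu)\subset\Sing(u)\subset S.
\end{equation}
\end{proposition}

\begin{proof}
We may assume $\mu\ne0$. On Borel fields defined on $\{U<\infty\}$, use the complete norm $\|v\|=\sup|v|/U$. By Lemma \ref{Lpot},
\[
\|\cK\mu\|\le C_1,\qquad\|B(v\otimes v')\|\le C_2\|\mu\|_*\|v\|\,\|v'\|.
\]
If $8C_1C_2\varepsilon_1\le1$, the iteration map preserves the ball of radius $2C_1$ and has Lipschitz constant at most $\frac12$ there. This proves \eqref{mild}. In particular $|u|\le CU$, so \eqref{pot} gives $[u]\le C\|\mu\|_*$ and $\Sing(u)\subset S$.

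On $\Omega_T$ the iterates depend only on the restriction of $\mu$ to $\Omega_T$. Hence $u\in L^2(\Omega_T)$ by the last assertion of Lemma \ref{Lpot}. Now \eqref{stokes} gives \eqref{FNS}, and the bound preceding it gives condition (c) of Definition \ref{def}. By H\"older's inequality, for $\varphi\in C_{\rm c}^\infty(D_r)$,
\begin{equation}\label{terms}
|\langle\partial_tu-\Delta u+\Div(u\otimes u),\varphi\rangle|\le C([u]+[u]^2)\,r^2\|\varphi\|_{2,r}.
\end{equation}
Condition (b) follows from \eqref{terms}, equation \eqref{FNS} and $\|\mu\|_*<\infty$.

Finally, if $u$ is bounded on $D_R(z_0)$, then \eqref{shell} with $j=1$ shows that $B(u\otimes u)$ is bounded on $D_{R/2}(z_0)$. By \eqref{mild}, so is $\cK\mu$. This proves \eqref{sing}.
\end{proof}

Next we need local regularity for solutions which are not assumed to have finite energy. Morrey-space criteria of this type go back to O'Leary \cite{OL}; see also \cite{LR}.

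\begin{lemma}\label{Lreg}
There is $\varepsilon_0\in(0,1]$ with the following property. Let $(u,p)$ solve \eqref{NS} in distributions in an open set $O\subset\Omega$, and let $u$ satisfy {\rm (a)} and {\rm (c)} of Definition \ref{def}. If $u\in L^\infty_{\rm loc}(O)$ or $[u]\le\varepsilon_0$, then $u$ and all its derivatives in $x$ are locally bounded in $O$.
\end{lemma}

\begin{proof}
\textit{Step 1. Localization.}
Let $\chi\in C_{\rm c}^\infty(O)$, with $0\le\chi\le1$, be equal to $1$ on a cylinder $D=D_{3R}(z_*)$. Write
\begin{equation}\label{loc}
u=B(\chi\,u\otimes u)+h.
\end{equation}
By \eqref{stokes}, $h$ solves the unforced Stokes system in $D$. So $\curl h$ solves the heat equation, and $\Delta h=-\curl\curl h$ is smooth in $D$. Also $h\in L^\infty_{\rm loc}(\RR^+;H^{-N}_{\rm loc})$ for some $N$. Interior elliptic estimates at fixed times show that all $\partial_x^kh$ are locally bounded in $D$.

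\textit{Step 2. Smallness implies boundedness.}
Suppose $[u]\le\varepsilon_0$, and let $|h|\le M$ on $D_{2R}(z_*)$. For $z_0\in D_R(z_*)$, use the notation of \eqref{shell} and put $m_j=r_j^{-1}\|u\|_{L^{5/2}(D^j)}\le\varepsilon_0$. By \eqref{hedberg} and the boundedness of $\mathcal M$ on $L^{5/4}$,
\[
\|I(|u|^21_{D^{j-1}})\|_{L^{5/2}}\le C\varepsilon_0\|u\|_{L^{5/2}(D^{j-1})}.
\]
In addition, $r_i^{-4}\int_{D^i}|u|^2\le Cm_i^2/r_i$. Thus \eqref{loc} and \eqref{shell} give
\[
m_j\le C\varepsilon_0\sum_{i<j}2^{i-j}m_i+C(MR+1)2^{-j}\qquad(j\ge0),
\]
with an absolute constant $C$. For small $\varepsilon_0$, Lemma \ref{Lseq} with $\theta=\frac34$ yields $m_j\le M'2^{-3j/4}$, where $M'$ does not depend on $z_0$. Hence
\[
I(|u|^2)(z_0)\le C\sum_{j\ge0}\frac{m_j^2}{r_j}+\frac CR
\]
is bounded uniformly in $z_0$. By \eqref{loc}, $u$ is bounded on $D_R(z_*)$.

\textit{Step 3. Higher derivatives.}
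Let $\Lambda^\beta=B^\beta_{\infty,\infty}(\RR^3)$ be the H\"older-Zygmund spaces. For bounded $\tau$, the operator $e^{\tau\Delta}\PP\Div$ maps $\Lambda^\beta$ to $\Lambda^{\beta+1/2}$ with norm at most $C\tau^{-3/4}$. Since $L^\infty\subset\Lambda^0$, formula \eqref{loc} shows that a locally bounded $u$ is locally in $L^\infty_t\Lambda^{1/2}$. As $\Lambda^\beta$ is an algebra for $\beta>0$, we may repeat the argument and gain half a derivative each time.
\end{proof}

The following removability lemma uses the partition of unity of Harvey and Polking \cite{HP}. A parabolic version of it appears in \cite{MPT}.

\begin{lemma}\label{Lrem}
Let $(u,p)$ be a critical solution outside $S$, and let $O\subset\Omega$ be open with $\cP^2(S\cap O)=0$. Then \eqref{NS} holds in $\mathcal D'(O)$.
\end{lemma}

\begin{proof}
The distribution $f=\partial_tu-\Delta u+\Div(u\otimes u)+\nabla p$ is supported in $S$. By \eqref{terms} and condition (b), there is $N$ such that $|\langle f,\psi\rangle|\le Cr^2\|\psi\|_{N,r}$ for $\psi\in C_{\rm c}^\infty(D_r\cap\Omega)$.

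Fix $\varphi\in C_{\rm c}^\infty(O)$ and $\delta\in(0,1)$. Cover the compact set $E=S\cap\supp\varphi$ by finitely many distinct dyadic boxes of dimensions $r_i\times r_i\times r_i\times r_i^2$, with $r_1\ge r_2\ge\dots$ and $\sum r_i^2<\delta$. Let $\psi_i$ be a rescaled fixed cutoff which equals $1$ near the $i$-th closed box and is supported in its double. Put $\chi_i=\psi_i\prod_{k<i}(1-\psi_k)$. Then $\sum\chi_i=1$ near $E$.

Each point lies in the supports of a bounded number of the $\psi_k$ of any given size. Summing geometric series in the Leibniz formula, we obtain $\|\chi_i\|_{N,r_i}\le C_N$. Therefore
\[
|\langle f,\varphi\rangle|\le\sum_i|\langle f,\chi_i\varphi\rangle|\le C_\varphi\sum_ir_i^2\le C_\varphi\delta,
\]
and we let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Take $\varepsilon_0$ from Lemma \ref{Lreg}. That lemma gives the last assertion of the theorem. Assume (i), and let $\cP^2(S\cap O)=0$. By Lemmas \ref{Lrem} and \ref{Lreg}, $u$ is locally bounded in $O$, so $O$ does not meet $S$. This proves (ii).

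Conversely, assume (ii) and take $\mu$ from Theorem \ref{Tlin}\,(i) with $\delta$ small. The solution from Proposition \ref{Pex} has $[u]\le\varepsilon$, and $\Sing(u)=S$ by \eqref{sing}.
\end{proof}

We now turn to forces on curves.

\begin{lemma}\label{Lcurve}
Let $\gamma:\RR^+\to\RR^3$ be continuous, and let $\mu=b(t)\sigma_\gamma$ with $b\in L^1(0,T)$ for all $T$. Suppose that $L=\|\mu\|_*+\|\cK\mu\|_{L^\infty(\RR^+;L^{3,\infty})}$ is smaller than a suitable absolute constant. Then the solution $u$ of \eqref{FNS} and all its derivatives in $x$ are continuous on $\Omega\setminus\Gamma$. Moreover, $\|u(t)\|_{L^{3,\infty}}\le CL$ for every $t>0$, and
\begin{equation}\label{press}
p=\sum_{i,j}R_iR_j(u_iu_j)+\frac{b(t)\cdot(x-\gamma(t))}{4\pi|x-\gamma(t)|^3}.
\end{equation}
\end{lemma}

\begin{proof}
The kernels $K$ and $\nabla K$ are continuous outside $\{t=0\}$, and $\mu$ gives no mass to time slices. So $\cK\mu$ is continuous on $\Omega\setminus\Gamma$ by dominated convergence.

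Near a point of $\Omega\setminus\Gamma$, split $u\otimes u$ into a bounded part with compact support and a part which vanishes near the point and is integrable on strips. The first gives a continuous contribution to $B(u\otimes u)$ because $\nabla K\in L^1_{\rm loc}$. The second does so by dominated convergence. Thus $u$ is continuous on $\Omega\setminus\Gamma$. Its derivatives in $x$ are continuous by Lemma \ref{Lreg} and interpolation.

By \eqref{meyer}, the Picard iterates are bounded by $CL$ in $L^\infty(\RR^+;L^{3,\infty})$. Fatou's lemma gives this bound for $u(t)$, first for almost every $t$ and then, by continuity outside $\Gamma$, for every $t$. Formula \eqref{press} is the formula for $p$ from Proposition \ref{Pex}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $\mu$ from Theorem \ref{Tlin}\,(ii) with $\delta$ small. The solution of \eqref{FNS} has $\Sing(u)=\Gamma$ by \eqref{sing}. Lemma \ref{Lcurve} gives the remaining properties, since \eqref{press} implies $\|p(t)\|_{L^{3/2,\infty}}\le C(\delta^2+|b(t)|)$.
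\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
\textit{Step 1. Proof of {\rm (i)}.}
By Lemma \ref{Lweak}, Lemma \ref{Lcurve} applies with $L\le C|\kappa|$. Thus $p=p_1+\kappa\Pi(x-\gamma(t))$, where $p_1=\sum R_iR_j(u_iu_j)$ satisfies $\|p_1(t)\|_{L^{3/2,\infty}}\le C\kappa^2$.

By Vitali's theorem, $t\mapsto u(t)$ is continuous in $L^2_{\rm loc}(\RR^3)$. Near a point of $\Omega\setminus\Gamma$, split $u\otimes u$ by a smooth cutoff in $x$. The near part is continuous in $t$ with values in every $H^k$. The far part is continuous in $L^1_{\rm loc}$, bounded in $L^{3/2,\infty}$, and integrated against a smooth kernel which decays at least like $|x|^{-3}$ together with its derivatives. Hence all $\partial_x^kp$ are continuous on $\Omega\setminus\Gamma$. By \eqref{NS}, so are all $\partial_x^k\partial_tu$.

Let $\mathcal N$ be a neighborhood of $\gamma(t)$. For large $\lambda$, the set where $|\kappa\Pi(x-\gamma(t))|>2\lambda$ lies in $\mathcal N$ and has measure $c_1|\kappa|^{3/2}\lambda^{-3/2}$, with an absolute constant $c_1>0$. Consequently
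\[
\lambda^{3/2}\,|\{x\in\mathcal N:\ |p(x,t)|>\lambda\}|\ge c_1|\kappa|^{3/2}-C|\kappa|^3>0
\]
if $\kappa_0$ is small. For a function in $L^{3/2}(\mathcal N)$, the left-hand side would tend to zero as $\lambda\to\infty$.

\textit{Step 2. A recursive inequality.}
Put $F=u\otimes u-V_\gamma\otimes V_\gamma=w\otimes u+V_\gamma\otimes w$. By \eqref{mild} and Lemma \ref{LPhi},
\begin{equation}\label{weq}
w=y+B(F)\qquad\text{on }\Omega\setminus\Gamma.
\end{equation}
Fix $J=[t_1,t_2]\subset\RR^+$ and define
\[
\omega(h)=\sup\Big\{\frac{|\gamma(t)-\gamma(s)|}{|t-s|^{1/2}}:\ s,t\in[t_1/2,2t_2],\ 0<|t-s|\le h\Big\}.
\]
In this step and the next we assume that $\omega(h)\to0$ as $h\to0$. Choose $R>0$ with $4R^2\le t_1$ and $\omega(2R^2)\le1$. For $t_0\in J$ and $z_0=(\gamma(t_0),t_0)$, use the notation of \eqref{shell} and put
\[
m_j=\sup_{D^j\setminus\Gamma}\rho|w|.
\]

By the choice of $R$, we have $\rho\le2r_j$ on $D^j$, and $|\rho(z)-\rho(z')|\le2d(z,z')$ on $D^0$. We also have $\rho(z)\le2d(z,\Gamma)$ for $z=(x,t)\in D^0$. Indeed, if $|t-s|\le R^2$, then $\rho(z)\le|x-\gamma(s)|+|t-s|^{1/2}$, while if $|t-s|>R^2$, then $\rho(z)\le2R\le2|t-s|^{1/2}$. So \eqref{pot} gives $|u|+|V_\gamma|\le C|\kappa|/\rho$ on $D^0$. It follows that
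\[
m_j\le C|\kappa|,\qquad |F|\le C|\kappa|\,m_j\,\rho^{-2}\quad\text{on }D^j.
\]

For all cylinders we have $\int_{D_r}\rho^{-2}\le Cr^3$ and $\int_{D_r}|F|\le C\kappa^2r^3$. Furthermore,
\[
I(\rho^{-2}1_{D^0})(z)\le C/\rho(z)\qquad\text{for }z\in D^0\setminus\Gamma.
\]
To see this, split the integral at $d(z,z')=\rho(z)/4$. In the near part $\rho(z')\ge\rho(z)/2$, and in the far part we sum over dyadic shells. Inserting these bounds into \eqref{shell} and \eqref{weq}, we obtain
\begin{equation}\label{rec}
m_j\le C_*|\kappa|\sum_{i<j}2^{i-j}m_i+\eta_j,\qquad\eta_j=C2^{-j}+\sup_{D^j\setminus\Gamma}\rho|y|,
\end{equation}
for all $j\ge0$, where $C_*$ is an absolute constant.

\textit{Step 3. Sufficiency in {\rm (ii)} and {\rm (iii)}.}
Let $(x,t)\in D^0\setminus\Gamma$, so that $t>R^2$. The parts of the integrals in \eqref{y} with $\tau>R^2$ are bounded by $C/R$. If $\tau\le R^2$, every point $\xi$ of the segment joining $x-\gamma(t)$ and $x-\gamma(t-\tau)$ satisfies $2(|\xi|+\sqrt\tau)\ge\rho+\sqrt\tau$. The bound on $\nabla\Phi$ and the substitution $\tau=\rho^2s$ give
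\begin{equation}\label{yest}
\rho|y|\le\frac{C\rho}R+C\int_0^{R^2/\rho^2}\frac{\omega(\rho^2s)\sqrt s}{(1+\sqrt s)^4}\dd s .
\end{equation}
By dominated convergence, $\eta_j\to0$ uniformly in $t_0\in J$. We require $C_*\kappa_0\le\frac16$. Then Lemma \ref{Lseq} with $\theta=\frac12$ gives $m_j\to0$ uniformly in $t_0\in J$. This proves sufficiency in (ii).

In the setting of (iii), let $\gamma$ be locally $\alpha$-H\"older and put $\theta=2\alpha-1$. Then $\omega(h)\le Ch^{\theta/2}$. Since $\int_0^\infty s^\alpha(1+\sqrt s)^{-4}\dd s<\infty$, estimate \eqref{yest} yields $\eta_j\le C2^{-\theta j}$. Also $C_*|\kappa|\le(1-\theta)/3$, so Lemma \ref{Lseq} gives $m_j\le C2^{-\theta j}$. Hence $|w|\le C\rho^{2\alpha-2}$ for $t\in J$ and $0<\rho<R$.

Now fix $t$. Near $\gamma(t)$ we have $|w|\le C\rho^{2\alpha-2}$ and $|F|\le C\rho^{2\alpha-3}$. Away from $\gamma(t)$ both functions are bounded, by \eqref{pot} and the continuity of $\gamma$. In addition, $w(t)\in L^{3,\infty}$ and $F(t)\in L^{3/2,\infty}$. By \eqref{Qform} and \eqref{press}, $p-Q(x-\gamma(t))=\sum R_iR_jF_{ij}$. These facts give the last assertion of (iii).

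\textit{Step 4. Necessity in {\rm (ii)} and {\rm (iii)}.}
Put $\theta=0$ in case (ii) and $\theta=2\alpha-1$ in case (iii). For a compact interval $J\subset\RR^+$, define
\begin{align*}
\ell(r)&=r+\max\{|\gamma(t)-\gamma(s)|:\ s,t\in J,\ |t-s|\le r^2\},\\
E(r)&=\sup\{\rho^{1-\theta}|w(x,t)|:\ t\in J,\ 0<\rho\le\ell(r)\}.
\end{align*}
As $r\to0$ we have $\ell(r)\to0$. The hypothesis on $w$ therefore gives $E(r)=o(1)$ in case (ii) and $E(r)=O(1)$ in case (iii).

Let $s<t$ belong to $J$, with $r=\sqrt{t-s}$ small. Take $\varphi(x)=\varphi^k((x-\gamma(s))/r)$, where $\varphi^k$ comes from Lemma \ref{Ltrans}. We test \eqref{FNS} and the translates of \eqref{landau} with $\varphi$ and subtract. The pressures disappear and the point forces cancel, which leaves
\begin{equation}\label{test}
\begin{split}
\int\big(V_\gamma(t)-V_\gamma(s)\big)\cdot\varphi\dd x={}&\int\big(w(s)-w(t)\big)\cdot\varphi\dd x\\
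&+\int_s^t\!\!\int(w\cdot\Delta\varphi+F:\nabla\varphi)\dd x\dd\tau .
\end{split}
\end{equation}
This holds for all $s$ and $t$, because $u$ is continuous in time with values in $L^2_{\rm loc}$.

On $\supp\varphi\times[s,t]$ we have $\rho\le\ell(r)$. So, for small $r$,
\[
|w|\le E(r)\rho^{\theta-1}\le\rho^{-1},\qquad |F|\le CE(r)\rho^{\theta-2}
\]
on this set. The right-hand side of \eqref{test} is thus bounded by $CE(r)r^{2+\theta}$. Rescaling the left-hand side and applying Lemma \ref{Ltrans}, we get
\[
\min\Big\{\frac{|\gamma(t)-\gamma(s)|}r,1\Big\}\le CE(r)r^\theta .
\]
In both cases the right-hand side tends to zero. Hence $|\gamma(t)-\gamma(s)|\le CE(r)|t-s|^{(1+\theta)/2}$ for small $r$, which is the required condition on $\gamma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Ptime}\,{\rm(i)}]
Denote the solution by $(u^\kappa,p^\kappa)$. Proposition \ref{Pex} defines it for all complex $\kappa$ with $|\kappa|<\kappa_0$. The Picard iterates are polynomials in $\kappa$, and they converge in $L^2(\Omega_T)$ uniformly in $\kappa$. Thus $u^\kappa$ is a bounded holomorphic function of $\kappa$ with values in $L^2(\Omega_T)$, and $u^0=0$.

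Suppose that $p^\kappa\in C^\infty(\Omega\setminus\Gamma)$ for all $\kappa$ in a real set $Z$ of positive outer measure. We show that $\gamma$ is smooth. Fix $t_0>0$ and $x_0\ne\gamma(t_0)$. Choose a test function $\psi(x)$, radial about $x_0$ and of integral one, and a test function $\chi(t)$ equal to $1$ near $t_0$, such that $\psi\chi$ is supported in $\Omega\setminus\Gamma$. The functions
\[
g_\lambda(\kappa)=\langle p^\kappa,\psi(x)\chi(t)e^{-i\lambda t}\rangle,\qquad\lambda\in\RR,
\]
are holomorphic and uniformly bounded in the disc $|\kappa|<\kappa_0$. By \eqref{press} and the mean value property,
\begin{equation}\label{gprime}
g_\lambda'(0)=\int\chi(t)\,\Pi(x_0-\gamma(t))\,e^{-i\lambda t}\dd t .
\end{equation}

For each $N$, the relatively closed sets
\[
Z_{N,M}=\{\kappa\in(-\kappa_0,\kappa_0):\ |g_\lambda(\kappa)|\le M(1+|\lambda|)^{-N}\text{ for all }\lambda\}
\]
increase with $M$, and their union contains $Z$. We can therefore choose $M_N$ so that $\bigcap_NZ_{N,M_N}$ contains a compact set $Z'$ of positive length, and hence of positive logarithmic capacity. By the two-constants theorem (see \cite{Ra}), there is $\beta\in(0,1)$ such that
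\[
\sup_{|\kappa|\le\kappa_0/2}|g|\le\Big(\sup_{Z'}|g|\Big)^\beta\Big(\sup_{|\kappa|<\kappa_0}|g|\Big)^{1-\beta}
\]
for every bounded holomorphic function $g$ on the disc. Cauchy's estimate now gives $g_\lambda'(0)=O(|\lambda|^{-\beta N})$ for every $N$. By \eqref{gprime}, the function $t\mapsto\Pi(x_0-\gamma(t))$ is smooth near $t_0$.

The vectors $\nabla\Pi(\xi)$, $\xi\ne0$, span $\RR^3$, because a nonzero function which decays at infinity cannot be constant in any direction. Choose three points $x_0$ for which the vectors $\nabla\Pi(x_0-\gamma(t_0))$ are linearly independent. Since $\gamma$ is continuous, the inverse function theorem shows that it is smooth near $t_0$.
\end{proof}

\end{document}
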